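\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wto}{\rightharpoonup}

\title{Fluid-structure interactions with slip beyond the first contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global-in-time weak solutions for largely deforming viscoelastic bulk solids in an incompressible Navier--Stokes fluid, with Navier-slip, full-slip or no-slip coupling. The solids may touch themselves, each other and the container on arbitrary sets, also at the initial time. Previously, solutions were known up to the first collision. For energies of integral form, the weak equations hold exactly away from the contact set. On that set the momentum balance contains a defect stress, which is controlled by the loss of energy and can be made arbitrarily small. It is absent if the friction is positive and the second-gradient energy is invariant under volume-preserving linear maps. Two examples show that without either condition the defect does arise in weak limits of exact solutions.
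\end{abstract}

\maketitle

\section{Introduction}

In this work we continue the motion of a viscoelastic solid in a viscous incompressible fluid through collisions. Our starting point is the theorem of \v Ce\v s\'ik, Kampschulte and Schwarzacher \cite[Theorem 1.1]{CKS}. It provides weak solutions with Navier-slip coupling until the solid first touches itself or the container. At that moment the fluid domain forms cusps and may change its topology, and the usual uniform Korn, trace and Bogovskii estimates are lost.

The same restriction appears in the no-slip theory for bulk solids \cite{BKS}, and in the results with slip for rigid bodies \cite{GH} and thin structures \cite{MC,MR}. With slip it is a serious one, since contact can occur in finite time, both for rigid bodies \cite{GHW} and for beams \cite{TW}. Solutions past contact are known for rigid bodies \cite{SST,F02}, also with slip on the body \cite{CN}, for a beam without slip \cite{CGH}, and for bulk solids without a fluid \cite{CGK}. Closest to our result is that of Kampschulte, Muha and Trifunovi\'c \cite{KMT}. They treat a bulk solid in a \emph{compressible} fluid \emph{without slip}, obtain global solutions with a defect measure, and suggest that an incompressible version should be possible. Without slip, the two velocities form a single $W^{1,2}$ field on the container. This is not available here.

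We use the setup of \cite{CKS}. Let $d\ge2$, and let $\Omega,Q\subset\R^d$ be bounded open sets with smooth boundary. The container $\Omega$ is connected, while the reference configuration $Q$ may consist of several bodies. For a fixed $q>d$, the deformations belong to
\[
\mathcal E=\Big\{\eta\in W^{2,q}(Q;\R^d):\ \eta(Q)\subset\Omega,\ \det\nabla\eta>0,\ |\eta(Q)|=\int_Q\det\nabla\eta\,dx\Big\}.
\]
The \emph{fluid domain}, the \emph{contact set} and the \emph{wetted boundary} of $\eta$ are
\begin{gather*}
\Omega_\eta=\Omega\setminus\eta(\overline Q),\qquad
K_\eta=\big(\eta(\overline Q)\cap\partial\Omega\big)\cup\{y: y\text{ has more than one preimage in }\overline Q\},\\
\Gamma_\eta=\big(\partial\Omega\cup\eta(\partial Q)\big)\setminus K_\eta .
\end{gather*}
For time-dependent $\eta$ we write $\Omega(t)$, $K(t)$ and $\Gamma(t)$. The outer normal of the fluid domain is $n$, and $\varepsilon v$ is the symmetric gradient of $v$. Given constants $\rho_s,\rho_f,\nu>0$, the equations of motion are
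\begin{align}
\rho_s\partial_{tt}\eta+DE(\eta)+D_2R(\eta,\partial_t\eta)&=\rho_sf\circ\eta&&\text{in }Q,\label{eq:solid}\\
\rho_f(\partial_tv+v\cdot\nabla v)=\dv\sigma_f+\rho_ff,\qquad\dv v&=0&&\text{in }\Omega(t),
\end{align}
where $\sigma_f=\nu\varepsilon v-pI$. For fields $\phi$ on the solid and $\xi$ on the fluid, put $j(\phi,\xi)=\xi-\phi\circ\eta^{-1}$ on the interface and $j(\phi,\xi)=\xi$ on the wall. The friction coefficient $\mathsf a$ equals a constant $a$ on the interface and a constant $a_0$ on the wall. With $j=j(\partial_t\eta,v)$, the slip condition reads
\begin{equation}
j\cdot n=0,\qquad(\sigma_fn)_\tau=-\mathsf a\,j\qquad\text{on }\Gamma(t).
\end{equation}
We allow $\mathsf a=\infty$, which means $j=0$. On the interface the tractions of solid and fluid balance and the hyperstress vanishes. Finally,
\begin{equation}\label{eq:init}
\eta(0)=\eta_0,\qquad\partial_t\eta(0)=\eta_*,\qquad v(0)=v_0 .
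\end{equation}
Our result is the following. Its hypotheses are listed in Section \ref{sec:ass}.

\begin{theorem}\label{thm:main}
Assume \textup{(E.1)--(E.5)} and \textup{(R.1)--(R.3)}, and let $a,a_0\in[0,\infty]$. Let $\eta_0\in\mathcal E$ with $E(\eta_0)<\infty$, $\eta_*\in L^2(Q)$, $v_0\in L^2(\Omega_{\eta_0})$ and $f\in L^2_{\rm loc}([0,\infty);L^\infty(\Omega))$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:solid}--\eqref{eq:init} has a weak solution on $[0,\infty)$ in the sense of Definition \ref{def:weak}. In particular, its contact term $\Lambda(t)$ vanishes for almost every $t$ with $K(t)=\emptyset$.
\item[(ii)] If $E$ is local in the sense of \textup{(L)}, then for every $\delta>0$ the solution can be chosen so that $\Lambda(t)\langle\xi\rangle=\int\nabla\xi:d\mathfrak R_t$, with matrix-valued measures $\mathfrak R_t$ supported in $K(t)$ and
\[
|\mathfrak R_t|(\overline\Omega)\le C_T\,\Delta(t)\quad\text{for a.e.\ }t<T<\infty,\qquad\int_0^\infty|\mathfrak R_t|(\overline\Omega)\,dt\le\delta .
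\]
Here $\Delta(t)$ is the gap in the energy inequality.
\item[(iii)] If in addition $a>0$ and $E$ has the invariance \textup{(I)}, then there is a weak solution on $[0,\infty)$ with $\Lambda=0$.
\end{enumerate}
\end{theorem}

Up to the first collision, (i) gives the theorem of \cite{CKS} for smooth containers. It needs neither the non-convexity estimate nor the $W^{1,2}$ initial velocities used there. For a general nonlocal energy, (i) does not describe $\Lambda$ at contact times. This is done in (ii), which covers the model energy of \cite{CKS}. In every case $\Lambda$ is locally bounded in time, so it vanishes if the contact times form a null set.

We do not know whether one can always achieve $\Lambda=0$ in (ii). Proposition \ref{prop:examples} shows that this cannot follow from compactness at bounded energy: if either hypothesis of (iii) is dropped, solutions with $\Lambda=0$ need not form a weakly closed class.

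Section \ref{sec:prelim} contains the tools for domains with contact. Section \ref{sec:weak} gives the weak formulation and the examples, and Section \ref{sec:scheme} proves Theorem \ref{thm:main}.

\subsection{Assumptions on energy and dissipation}\label{sec:ass}

Write $\mathcal E_M=\{\eta\in\mathcal E:E(\eta)\le M\}$. The energy $E\colon W^{2,q}(Q;\R^d)\to(-\infty,\infty]$ satisfies the following for every $M$.
\begin{itemize}
\item[(E.1)] $E$ is bounded below, and $E(\eta)<\infty$ if $\inf\det\nabla\eta>0$.
\item[(E.2)] On $\mathcal E_M$ we have $\det\nabla\eta\ge c_M>0$ and $\|\nabla^2\eta\|_{L^q}\le C_M$.
\item[(E.3)] $E$ is weakly lower semicontinuous and strongly continuous.
\item[(E.4)] On $\mathcal E_M$ the G\^ateaux derivative $DE(\eta)\in(W^{2,q})^*$ exists, is bounded, and is continuous from the strong to the weak$^*$ topology.
\item[(E.5)] If $\eta_k\wto\eta$ in $\mathcal E_M$, then $m_k=(DE(\eta_k)-DE(\eta))\langle\eta_k-\eta\rangle$ satisfies $\liminf m_k\ge0$. If $m_k\to0$, then $\eta_k\to\eta$ in $W^{2,q}$.
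\end{itemize}
The dissipation $R\colon W^{2,q}\times W^{1,2}\to[0,\infty)$ satisfies:
\begin{itemize}
\item[(R.1)] $R(\eta,\lambda b)=\lambda^2R(\eta,b)$ for $\lambda\in\R$.
\item[(R.2)] $c_M\|b\|_{W^{1,2}}^2\le\|b\|_{L^2}^2+R(\eta,b)$ for $\eta\in\mathcal E_M$.
\item[(R.3)] The derivative $D_2R(\eta,b)\in(W^{1,2})^*$ exists and is bounded on bounded sets. If $\eta_k\wto\eta$ and $b_k\wto b$, then $D_2R(\eta_k,b_k)\wto D_2R(\eta,b)$.
\end{itemize}
All of these are contained in the hypotheses of \cite{CKS}. The two additional conditions in Theorem \ref{thm:main} are:
\begin{itemize}
\item[(L)] $E(\eta)=\int_Qe(\nabla\eta,\nabla^2\eta)\,dx$ if $\inf\det\nabla\eta>0$. Here $e=e(F,G)$ is $C^1$, and for $F$ in compact subsets of $\{\det F>0\}$,
\begin{gather*}
|e|+|D_Fe|+(1+|G|)|D_Ge|\le C(1+|G|^q),\\
\big(D_Ge(F,G)-D_Ge(F,G')\big):(G-G')\ge c|G-G'|^q .
\end{gather*}
\item[(I)] $e(F,G)=W(F)+H(F,G)$ with $W\in C^1$, and $H(AF,AG)=H(F,G)$ whenever $\det A=1$.
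\end{itemize}
The two model cases are
\begin{equation}\label{eq:models}
e_1(F,G)=W(F)+\tfrac1q|G|^q,\qquad e_2(F,G)=W(F)+\tfrac1q|F^{-1}G|^q,
\end{equation}
with $R(\eta,b)=\int_Q|\nabla b^T\nabla\eta+\nabla\eta^T\nabla b|^2dx$. In $e_1$ we take $W(F)=\frac18\mathcal C(F^TF-I):(F^TF-I)+(\det F)^{-s}$, with $\mathcal C$ positive definite and $s>qd/(q-d)$. This is the model of \cite{BKS,CKS}, and it satisfies (L).

In $e_2$ we allow any $C^1$ function $W$ that tends to infinity with $|F|+1/\det F$, for instance the same one. We set $E=\infty$ unless $\inf\det\nabla\eta>0$. The entries of $(\nabla\eta)^{-1}\nabla^2\eta$ are the Christoffel symbols of the Cauchy--Green metric. Conditions (L) and (I) are immediate. For (E.2), note that the gradients of $\log|\nabla\eta|$ and $\log\det\nabla\eta$ are bounded by $C|(\nabla\eta)^{-1}\nabla^2\eta|$. By Morrey's inequality the energy bounds the oscillation of both functions on each component of $Q$, and $W$ bounds their values at one point. The other conditions then follow from (L) and the compact embedding $W^{2,q}\subset C^1$.

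\subsection{The approximation}

We use two levels, and no higher-order regularization.

\subsubsection*{Penalization -- $\kappa$ level}
The fluid velocity is defined on all of $\Omega$. We penalize its divergence as in \cite{T} and the normal jump as in \cite{FKNNS}, so the test functions do not depend on the solution. As in \cite{KMT}, a repulsive potential prevents contact. We take the \emph{logarithm} of such a potential. Its force then disappears from the coupled equation without any estimate on contact forces.

In the limit $\kappa\to0$, the equation in the interior of the fluid controls the time oscillations of the velocity only up to a gradient. We identify this gradient by showing that no fluid can cross the contact set (Lemma \ref{lem:unique}). The argument uses only $\varepsilon v$, and so needs no Korn inequality near contact.

\subsubsection*{Galerkin approximation -- $N$ level}
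For fixed $\kappa$, the problem is solved using polynomials of degree at most $N$.

\section{Preliminaries}\label{sec:prelim}

We write $L^pX$ for $L^p((0,T);X)$. The scalar product and norm of $L^2(U)$ are $\langle\cdot,\cdot\rangle_U$ and $\|\cdot\|_U$. Constants may depend on the energy bound $M$, but not on the distance to contact unless $\kappa$ is fixed. We use Bogovskii's operator $\mathcal B_U$ only on fixed bounded Lipschitz domains $U$. It is a linear right inverse of the divergence, bounded from the mean-free functions in $W^{m,p}_0(U)$ to $W^{m+1,p}_0(U)$ for all $m\ge0$ and $1<p<\infty$ \cite[Section III.3]{G}.

\subsection{Moving domains with contact}

We extend deformations to $\R^d$ by a fixed linear Sobolev extension operator, with support in a fixed ball. The set $\mathcal E_M$ is bounded in $C^{1,\alpha}$, where $\alpha=1-d/q$. Hence there is $r_0>0$ such that each $\eta\in\mathcal E_M$ is a diffeomorphism on every ball $B_{r_0}(x)$, $x\in\overline Q$, with uniform bounds.

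In particular $\eta$ is open on $Q$. By the area formula, the volume condition in $\mathcal E$ then means that $\eta$ is injective on $Q$. It follows that all preimages of $K_\eta$ lie in $\partial Q$, and that $\Gamma_\eta$ is a $C^1$ hypersurface with the fluid on one side. If $\eta_k\to\eta$ in $C^1$ and $U$ is a neighborhood of $x\in\overline Q$, then $\eta_k(U)$ contains a fixed neighborhood of $\eta(x)$ for large $k$. Thus $\mathcal E_M$ is weakly closed.

A \emph{motion} is a map $\eta\in C([0,T];C^1)$ with values in some $\mathcal E_M$ and with $\partial_t\eta\in L^\infty L^2\cap L^2W^{1,2}$. By the preceding facts, the sets
\[
K=\{(t,y):y\in K(t)\},\qquad\mathcal N=\{(t,y):y\in\overline\Omega\setminus\eta(t,Q)\}
\]
of a motion are closed in $[0,T]\times\overline\Omega$. Moreover, $K$ is a Lebesgue null set.

\begin{lemma}[Thin layers]\label{lem:layer}
Let $\eta\in\mathcal E_M$, and let $\delta$ be small depending on $M$.
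\begin{enumerate}
\item[(i)] $|\{y\in\Omega_\eta:\dist(y,K_\eta)<\delta\}|\le C\delta^{1+\alpha}$.
\item[(ii)] If $K_\eta=\emptyset$ and $v\in W^{1,2}(\Omega;\R^d)$, then
\[
\int_{\{y\in\Omega_\eta:\ \dist(y,\eta(Q))<\delta\}}|v|^2\,dy\le C\delta\|v\|^2_{\eta(\partial Q)}+C\delta^2\|\varepsilon v\|_{\Omega_\eta}^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_0=\eta(x_0)$ with $x_0\in\partial Q$, and let $n$ be the normal at $y_0$ pointing into this part of the solid. The $C^{1,\alpha}$ bound on the local inverse gives uniform $r_1$ and $C$ such that
\begin{equation}\label{eq:parab}
\{y\in B_{r_1}(y_0):(y-y_0)\cdot n>C|y-y_0|^{1+\alpha}\}\subset\eta(Q\cap B_{r_0/2}(x_0)).
\end{equation}
At a point of the wall, the exterior of $\Omega$ contains a set of the same form.

(i) At $y_0\in K_\eta$ there are two disjoint sets of this form, so their normals are opposite. Hence $|\Omega_\eta\cap B_{2\delta}(y_0)|\le C\delta^{d+\alpha}$. Since $K_\eta\subset\eta(\partial Q)$, it is covered by $C\delta^{1-d}$ balls of radius $\delta$ with centers in $K_\eta$.

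(ii) We may assume that $v$ is smooth. For a unit vector $\omega$, let $U_\omega$ be the set of $y\in\Omega_\eta$ such that the ray $y+s\omega$ first leaves $\Omega_\eta$ at some $s\le4\delta$, and does so through $\eta(\partial Q)$. On each line parallel to $\omega$, this set consists of intervals of length at most $4\delta$ ending at distinct points of $\eta(\partial Q)$. Since $\partial_\omega(v\cdot\omega)=\omega\cdot(\varepsilon v)\omega$, integration along these lines gives
\[
\int_{U_\omega}|v\cdot\omega|^2\,dy\le8\delta\|v\|_{\eta(\partial Q)}^2+32\delta^2\|\varepsilon v\|_{\Omega_\eta}^2 .
\]
Now let $y$ lie in the layer, and let $y_0$ be a nearest point of the solid. If $\omega\cdot n\ge\frac12$, then $y+4\delta\omega\in\eta(Q)$ by \eqref{eq:parab}. So $y\in U_\omega$, unless the segment from $y$ to $y+4\delta\omega$ meets $\partial\Omega$. In that case the signed distance to $\partial\Omega$ has a critical point along the segment, and therefore $|\omega\cdot\nabla\dist(y,\partial\Omega)|\le C\delta$. Such directions have measure $O(\delta)$. Thus $|v(y)|^2\le C\int_{S^{d-1}}\chi_{U_\omega}(y)|v(y)\cdot\omega|^2d\omega$, and we integrate in $y$.
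\end{proof}

\subsection{Spaces on a moving domain}

For $\eta\in\mathcal E_M$ let
\[
V_\eta=\{v\in L^2(\Omega_\eta;\R^d):\ \varepsilon v\in L^2(\Omega_\eta),\ \dv v=0\}.
\]
By Korn's inequality on Lipschitz domains, these fields are of class $W^{1,2}$ away from $K_\eta$. In particular they have traces on $\Gamma_\eta$.

\begin{lemma}[No flux through the contact set]\label{lem:unique}
Let $z\in V_\eta$ satisfy $z\cdot n=0$ on $\Gamma_\eta$, and let $\langle z,\zeta\rangle_{\Omega_\eta}=0$ for all divergence-free $\zeta\in C_c^\infty(\Omega_\eta;\R^d)$. Then $z=0$.
\end{lemma}

\begin{proof}
By de Rham's theorem, $z=\nabla\pi$ with $\pi\in W^{1,2}_{\rm loc}(\Omega_\eta)$. Let $\pi_L$ be the truncation of $\pi$ at $\pm L$. Take $\beta\in C_c^\infty([0,2))$ with $\beta=1$ on $[0,1]$, and put $z_\lambda=\beta(|z|/\lambda)z$. This field is bounded and tangent to $\Gamma_\eta$. Its divergence involves only the symmetric gradient:
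\[
\dv z_\lambda=\beta'(|z|/\lambda)\,\frac{z\cdot(\varepsilon z)z}{\lambda|z|},\qquad\text{so}\qquad|\dv z_\lambda|\le C|\varepsilon z|\chi_{\{|z|\ge\lambda\}}.
\]
Let $\theta_\delta$ be a cutoff that vanishes near $K_\eta$, equals $1$ at distance at least $\delta$ from it, and satisfies $|\nabla\theta_\delta|\le C/\delta$. The divergence theorem applies to $\theta_\delta\pi_Lz_\lambda$. With Lemma \ref{lem:layer}(i) it gives
\[
\Big|\int_{\Omega_\eta}\theta_\delta\,(z_\lambda\cdot\nabla\pi_L+\pi_L\dv z_\lambda)\Big|=\Big|\int_{\Omega_\eta}\pi_Lz_\lambda\cdot\nabla\theta_\delta\Big|\le CL\lambda\delta^\alpha .
\]
Letting $\delta\to0$ and then $\lambda\to\infty$, we find $\int_{\{|\pi|<L\}}|z|^2=0$ for every $L$.
\end{proof}

For test functions we use the space $\mathcal Y=L^\infty W^{1,q}\cap W^{1,2}L^2$. Its bounded sets are precompact in the uniform norm, and they stay bounded under products and under composition with smooth functions. For a motion, both $\eta$ and $\nabla\eta$ belong to $\mathcal Y$.

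Put $r=2q/(q-2)$. Then $W^{1,2}\subset L^r$, because $q>d$, and $L^q\cdot L^r\subset L^2$. In view of
\[
\partial_t(\xi\circ\Psi)=\partial_t\xi\circ\Psi+(\nabla\xi\circ\Psi)\partial_t\Psi,\qquad\partial_t\Psi^{-1}=-\big((\nabla\Psi)^{-1}\partial_t\Psi\big)\circ\Psi^{-1},
\]
bounds in $\mathcal Y$ are also preserved under composition with $\Psi$ or $\Psi^{-1}$, whenever $\Psi(t)$ is uniformly bi-Lipschitz and $\Psi,\nabla\Psi$ are bounded in $\mathcal Y$.

\subsection{Convergence of motions}

Let $d_k\ge0$ be bounded in $L^1(0,T)$. We call a subsequence \emph{tame at $t$} if $d_k(t)$ is bounded along it. By Fatou's lemma, tame subsequences exist for almost every $t$.

\begin{lemma}\label{lem:tame}
Let $g_k$ be measurable functions on $(0,T)$ with values in a separable Banach space. Suppose that for a.e.\ $t$ there is $g(t)$ such that $g_k(t)\to g(t)$ along every subsequence that is tame at $t$. Then $g_k\to g$ in measure.
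\end{lemma}

\begin{proof}
For $L,\delta>0$, the indicator of $\{d_k\le L,\ d_l\le L,\ \|g_k-g_l\|>\delta\}$ tends to zero a.e.\ as $k,l\to\infty$. Since $|\{d_k>L\}|\le C/L$, the sequence is Cauchy in measure. To identify the limit, pass to an a.e.\ convergent subsequence and apply Fatou's lemma to it.
\end{proof}

\begin{lemma}[Compactness for the solid]\label{lem:solid}
Let $\eta_k$ be motions in $\mathcal E_M$ with $\partial_t\eta_k$ bounded in $L^\infty L^2\cap L^2W^{1,2}$. Assume that $\langle\partial_t\eta_k,\phi\rangle_Q$ is bounded in $BV(0,T)$ as $k\to\infty$, for each $\phi$ in a dense subset of $L^2(Q)$. Then, for a subsequence and a motion $\eta$,
\begin{equation}\label{eq:conv}
\eta_k\to\eta\ \text{ in }C([0,T];C^1),\qquad\partial_t\eta_k\to\partial_t\eta\ \text{ in }L^2L^2\text{, and in }L^2\text{ for a.e.\ }t .
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] If $\phi_k\to\phi$ in $L^\infty W^{1,2}$, then $D_2R(\eta_k,\partial_t\eta_k)\langle\phi_k\rangle\to D_2R(\eta,\partial_t\eta)\langle\phi\rangle$ in $L^1(0,T)$.
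\item[(ii)] $R(\eta,\partial_t\eta)\le\liminf R(\eta_k,\partial_t\eta_k)$ for a.e.\ $t$.
\item[(iii)] Let $O\subset(0,T)$ be open, and let $\int\vartheta\,DE(\eta_k)\langle\eta_k-\eta\rangle\,dt\to0$ for all $\vartheta\in C_c^\infty(O)$. Then a further subsequence converges in $W^{2,q}$ for a.e.\ $t\in O$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first convergence follows from the Arzel\`a--Ascoli theorem. By Helly's theorem and a diagonal argument, we may assume that $\partial_t\eta_k(t)$ converges weakly in $L^2$ for a.e.\ $t$. Take $d_k=\|\partial_t\eta_k\|_{W^{1,2}}^2$. Along tame subsequences the convergence is strong in $L^2$ and weak in $W^{1,2}$. So Lemma \ref{lem:tame} gives \eqref{eq:conv}.

By (R.3) and the same lemma, the functions in (i) converge in measure. By homogeneity they are bounded in $L^2(0,T)$, which proves (i). For (ii), by (R.2) it suffices to consider $b_k=\partial_t\eta_k(t)\wto b$ in $W^{1,2}$. Then
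\[
R(\eta_k,b_k)\ge R(\eta_k,b_k)-R(\eta_k,b_k-b)=\int_0^1D_2R(\eta_k,b_k-b+sb)\langle b\rangle\,ds\to R(\eta,b).
\]
In (iii), the functions $m_k(t)$ from (E.5) are uniformly bounded, $\liminf m_k\ge0$, and $\int\vartheta m_k\to0$. So $m_k\to0$ in $L^1(O)$, and (E.5) applies along an a.e.\ convergent subsequence.
\end{proof}

\subsubsection*{Charts}
For the rest of this section, $\eta_k\to\eta$ is as in Lemma \ref{lem:solid}, and $\Omega_k(t)$ is the fluid domain of $\eta_k$. The sets $K$ and $\mathcal N$ are those of the limit. Note that $\chi_{\Omega_k(t)}\to\chi_{\Omega(t)}$ in $L^1(\Omega)$ for every $t$.

Let $x_0\in\partial Q$ and $y_0=\eta(t_0,x_0)\notin K(t_0)$. Then $y_0$ has positive distance from $\partial\Omega\cup\eta(t_0,\overline Q\setminus B_{r_0}(x_0))$. Choose a small ball $B$ around $x_0$, so that $B^+=B\setminus\overline Q$ is a Lipschitz domain, and then a small relatively open interval $I\ni t_0$. For $t\in I$ and large $k$, and also for the limit, we obtain the following properties.
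\begin{itemize}
\item[(C.1)] $\eta_k(t)$ is a diffeomorphism of $B$ onto a subset of $\Omega$. The image contains a fixed neighborhood of $y_0$, misses $\eta_k(t,\overline Q\setminus B)$, and stays away from $K$ in space-time.
\item[(C.2)] $\|v\circ\eta_k(t)\|_{W^{1,2}(B^+)}\le C_B\big(\|v\|_{\Omega_k(t)}+\|\varepsilon v\|_{\Omega_k(t)}\big)$ for all $v$.
\item[(C.3)] There is a fixed $\varphi\in C_c^\infty(B;\R^d)$ with $\int_{B^+}\cof\nabla\eta_k(t):\nabla\varphi\,dx\ge1$.
\end{itemize}
For (C.2), pull back Korn's inequality on the fixed Lipschitz domain $\eta(t_0,B^+)$, and absorb the error caused by the uniformly small difference $\nabla\eta_k(t)-\nabla\eta(t_0)$. The integral in (C.3) is a flux through the interface. So it can be made equal to $2$ for $\eta(t_0)$, and (C.3) follows by continuity. We call $I\times B$ a \emph{chart}. Near points of $\overline\Omega\setminus\eta(t_0,\overline Q)$ the fluid domains do not move, and the usual Korn inequality replaces (C.2).

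\subsection{Approximation of test functions}

We keep the two classes of test functions introduced in \cite{CKS}. All test functions vanish for $t$ near $T$.

\begin{definition}\label{def:test}
A \emph{coupled test function} is a field $\xi\in C^\infty([0,T]\times\overline\Omega;\R^d)$, tangent to $\partial\Omega$, such that $\dv\xi$ and all its derivatives vanish on $\mathcal N$. If $a_0>0$, we require $\xi=0$ a.e.\ on $K\cap((0,T)\times\partial\Omega)$ with respect to $dS\,dt$. If $a_0=\infty$, we require $\xi=0$ on the whole wall.

A \emph{fluid-only test function} is a field $\xi\in\mathcal Y$ on $(0,T)\times\Omega$ that vanishes near $K$, with $\dv\xi=0$ in $\Omega(t)$ and $\xi\cdot n=0$ on $\Gamma(t)$. We require $\xi=0$ on the part of $\Gamma(t)$ where $\mathsf a=\infty$.
\end{definition}

Without contact, the condition on $\mathcal N$ just says that $\dv\xi=0$ in the fluid. The condition for $a_0>0$ reflects that no friction law between solid and wall is prescribed. Our fluid-only fields need not be smooth, which is natural because $n$ is not.

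\begin{proposition}[Coupled test functions]\label{prop:coupled}
Every coupled test function is a $C^\infty$ limit of coupled test functions that have the same values on the wall and are divergence-free in a neighborhood of $\mathcal N$.
\end{proposition}

\begin{proof}
Let $\theta_\delta$ be smooth, equal to $1$ near $\mathcal N$ and supported in its $\delta$-neighborhood, with $m$-th derivatives of size $O(\delta^{-m})$. Then $g_\delta=\theta_\delta\dv\xi\to0$ in $C^\infty$, and $g_\delta$ vanishes to infinite order on the wall. A partition of unity in time gives a smooth $b$, supported away from $\mathcal N$, with $\int_\Omega b(t)\,dy=1$. Take $\xi-\mathcal B_\Omega(g_\delta-b\int_\Omega g_\delta\,dy)$.
\end{proof}

\begin{proposition}[Fluid-only test functions]\label{prop:fluidonly}
Let $\xi$ be a fluid-only test function for $\eta$. For large $k$ there are fluid-only test functions $\xi_k$ for $\eta_k$ that are bounded in $\mathcal Y$, vanish in a fixed neighborhood of $K$, and converge to $\xi$ in $L^2W^{1,2}$.
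\end{proposition}

\begin{proof}
Choose $\delta_k\to0$ with $\delta_k^2>\|\eta_k-\eta\|_{L^\infty C^1}+\|\partial_t(\eta_k-\eta)\|_{L^2L^2}$. Let $\psi_k$ be a cutoff that equals $1$ on $\partial Q$, is supported in its $\delta_k$-neighborhood, and satisfies $|\nabla^m\psi_k|\le C\delta_k^{-m}$. Put $g_k=\psi_k(\eta-\eta_k)$. Then $g_k$ and $\nabla g_k$ are bounded in $\mathcal Y$, and $g_k\to0$ in $L^\infty C^1$. Since $q>2$ and the supports shrink, also $g_k\to0$ in $L^\infty W^{2,2}$.

Cover the part of the interface in $\supp\xi$ by the images of finitely many charts $I_i\times B_i$. Take smooth functions $\theta_i(t,y)$, supported in the fixed neighborhoods from (C.1), whose sum is $1$ near this part. Define
\[
\Theta_k=\operatorname{id}+\sum_i\theta_i\;g_k\circ(\eta_k|_{B_i})^{-1},\qquad\xi_k=(\cof\nabla\Theta_k)^T\,\xi\circ\Theta_k .
\]
The map $\Theta_k-\operatorname{id}$ inherits the bounds and convergences of $g_k$, and it vanishes near the wall. Hence $\Theta_k(t)$ is a diffeomorphism of $\Omega$, and $\xi_k$ has the stated bound, support and convergence.

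We claim that near each point of $\supp\xi$, the map $\Theta_k$ carries the fluid domain of $\eta_k$ and its boundary to those of $\eta$. This is clear off the interface. A point of $\supp\xi$ on the interface has exactly one preimage in $\overline Q$, so the relevant local inverses agree near it. There,
\[
\eta^{-1}\circ\Theta_k\circ\eta_k=\eta^{-1}\circ(\eta_k+g_k).
\]
This map fixes $\partial Q$ pointwise and tends to the identity in $C^1$. So it preserves both sides of $\partial Q$, which proves the claim.

The Piola identity $\dv\xi_k=\det\nabla\Theta_k\,(\dv\xi)\circ\Theta_k$ now gives $\dv\xi_k=0$ in $\Omega_k(t)$. The boundary conditions hold because $\xi_k$ is a multiple of $(\nabla\Theta_k)^{-1}\xi\circ\Theta_k$.
\end{proof}

The last construction will give compactness of $\nabla^2\eta_k$ up to the wetted boundary.

\begin{proposition}\label{prop:minty}
Let $I\times B$ be a chart and $\psi\in C_c^\infty((I\cap(0,T))\times B)$. There are functions $c_k(t)\to0$ uniformly and fields $\xi_k$ with the following properties. For $\phi_k=\psi(\eta_k-\eta)-c_k\varphi$ we have $\xi_k\circ\eta_k=\phi_k$ on $\overline Q$, and $\dv\xi_k=0$ in $\Omega_k(t)$. The field $\xi_k$ vanishes outside $\eta_k(t,B)$. Both $\phi_k$ and $\xi_k$ have compact support in time, are bounded in $\mathcal Y$, and tend to zero in $L^\infty W^{1,q}$.
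\end{proposition}

\begin{proof}
By (C.3) we can choose $c_k(t)$ so that $g_k=\cof\nabla\eta_k:\nabla\phi_k$ has mean zero on $B^+$. Then $c_k$ is bounded in $W^{1,2}(0,T)$, $g_k$ is bounded in $\mathcal Y$, and both tend to zero uniformly. So $Z_k=\mathcal B_{B^+}g_k$, extended by zero, is bounded in $\mathcal Y$ and tends to zero in $L^\infty W^{1,q}$. On $\eta_k(t,B)$ put
\[
\xi_k=\Big(\phi_k-\frac{\nabla\eta_k\,Z_k}{\det\nabla\eta_k}\Big)\circ(\eta_k|_B)^{-1}.
\]
The Piola identity gives $\det\nabla\eta_k\,(\dv\xi_k)\circ\eta_k=g_k-\dv Z_k=0$ on $B^+$. The other properties follow from (C.1) and the stability of $\mathcal Y$.
\end{proof}

\section{Weak formulation}\label{sec:weak}

\subsection{Weak solutions}

For a motion $\eta$ and a fluid velocity $v$ we define, at each time,
\begin{align*}
\mathcal M(\phi,\xi)&=\rho_s\langle\partial_t\eta,\phi\rangle_Q+\rho_f\langle v,\xi\rangle_{\Omega(t)},\qquad
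\mathcal F(\phi,\xi)=\rho_s\langle f\circ\eta,\phi\rangle_Q+\rho_f\langle f,\xi\rangle_{\Omega(t)},\\
\mathcal A(\phi,\xi)&=DE(\eta)\langle\phi\rangle+D_2R(\eta,\partial_t\eta)\langle\phi\rangle+\langle\nu\varepsilon v-\rho_fv\otimes v,\nabla\xi\rangle_{\Omega(t)}\\
&\quad+\langle\mathsf a\,j,j(\phi,\xi)\rangle_{\Gamma(t)}-\mathcal F(\phi,\xi),\\
\mathsf E&=E(\eta)+\tfrac12\mathcal M(\partial_t\eta,v),\qquad
\mathcal D=2R(\eta,\partial_t\eta)+\nu\|\varepsilon v\|_{\Omega(t)}^2+\langle\mathsf a\,j,j\rangle_{\Gamma(t)} .
\end{align*}
The friction terms are omitted where $\mathsf a=\infty$. We write $\mathcal M_0$ and $\mathsf E_0$ for the expressions formed with the initial data, and put
\[
\mathcal L(\phi,\xi)=\int_0^T\big(\mathcal A(\phi,\xi)-\mathcal M(\partial_t\phi,\partial_t\xi)\big)\,dt-\mathcal M_0(\phi(0),\xi(0)).
\]

\begin{definition}[Weak solution]\label{def:weak}
A \emph{weak solution on $[0,T]$} consists of a motion $\eta$ with $\eta(0)=\eta_0$ and a velocity $v$ with $\chi_{\Omega(t)}v\in L^\infty L^2(\Omega)$, subject to the following conditions.

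\smallskip\noindent\emph{Kinematics.} For a.e.\ $t$ we have $v(t)\in V_{\eta(t)}$ and $j\cdot n=0$ on $\Gamma(t)$, with $j=0$ where $\mathsf a=\infty$. For all $t$ and all $g\in C^1(\overline\Omega)$,
\begin{equation}\label{eq:mass}
\int_{\Omega(t)}g\,dy-\int_{\Omega(0)}g\,dy=\int_0^t\langle v,\nabla g\rangle_{\Omega(s)}\,ds .
\end{equation}

\noindent\emph{Energy inequality.} For a.e.\ $t$,
\begin{equation}\label{eq:energy}
\Delta(t):=\mathsf E_0+\int_0^t\big(\mathcal F(\partial_t\eta,v)-\mathcal D\big)\,ds-\mathsf E(t)\ge0 .
\end{equation}

\noindent\emph{Fluid-only equation.} $\mathcal L(0,\xi)=0$ for every fluid-only test function $\xi$.

\smallskip\noindent\emph{Coupled equation.} There is a \emph{contact term} $\Lambda\in L^\infty((0,T);W^{2,q}(\Omega;\R^d)^*)$, vanishing for a.e.\ $t$ with $K(t)=\emptyset$, such that every coupled test function satisfies
\begin{equation}\label{eq:coupled}
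\mathcal L(\xi\circ\eta,\xi)+\int_0^T\Lambda(t)\langle\xi(t)\rangle\,dt=0 .
\end{equation}
A weak solution on $[0,\infty)$ is a weak solution on every $[0,T]$.
\end{definition}

Without contact, (C.2) gives $v\in L^2((0,T);W^{1,2}(\Omega(t)))$. For $a_0=0$ the two equations are then those of \cite[Definition 3.1]{CKS}, with the convective term signed as in the fluid-only equation there. Coupled test functions need not vanish on $K$. So \eqref{eq:coupled} with $\Lambda=0$ expresses that touching parts of the solid exert equal and opposite forces on each other.

\subsection{The role of the contact term}

\begin{proposition}\label{prop:examples}
Let $d=2$, $f=0$ and $a_0=0$. In each of the following cases there are $\Omega$, $Q$ and a sequence of stationary weak solutions with bounded energy and $\Lambda=0$, whose weak limit does not satisfy \eqref{eq:coupled} with $\Lambda=0$:
\begin{enumerate}
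\item[(i)] $a=0$ and the energy density is $e_2$, with $W(F)=|F|^2+1/\det F$;
\item[(ii)] $a\in[0,\infty]$ is arbitrary and the energy density is $e_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) \emph{A rotating film.} A dilation by $\lambda$ has no hyperstress and has Cauchy stress $-P(\lambda)I$, where $P(\lambda)=\lambda^{-4}-2$. Let $\Omega=B_3$ and $Q=B_{1/2}\cup\{1<|x|<2\}$. Put $\eta_\ell(x)=2(1-\ell)x$ on the disc and $\eta_\ell(x)=x$ on the annulus. The outer fluid is at rest with pressure $P(1)$. In the gap $1-\ell<|y|<1$ let
\[
v=\omega y^\perp,\qquad p=P(1)-\tfrac{\rho_f}2\omega^2(1-|y|^2),\qquad\text{where}\quad\tfrac{\rho_f}2\omega^2(2\ell-\ell^2)=P(1)-P(2-2\ell).
\]
These are classical solutions, and their energy stays bounded as $\ell\to0$. The limit is at rest, with contact along $|y|=1$. Let $\xi=\theta(|y|)y/|y|^2$, where $\theta\in C_c^\infty(0,2)$ equals $1$ near $1$. Up to a cutoff in time this is a coupled test function, but
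\[
DE(\eta)\langle\xi\circ\eta\rangle=2\pi(P(1)-P(2))\ne0 .
\]

(ii) \emph{A trapped droplet.} Let $Q$ be a convex subset of the upper half-plane with $[-1,1]\times\{0\}\subset\partial Q$. Fix a small $\gamma>0$. By the direct method, $E$ has a minimizer $\eta_\ell=(g_\ell,h_\ell)$ among all $(g,h)\in W^{2,q}(Q;\R^2)$ with
\[
h\ge0,\qquad g(0)=h(0)=h(\ell,0)=0,\qquad\int_0^\ell(h\,\partial_1g)(s,0)\,ds=\gamma\ell^{3-2/q}.
\]
By frame indifference, $W$ has a minimum point $F_0$ that preserves the upper half-plane. We compare with $F_0x+(0,\gamma\ell^{2-2/q}b(x/\ell))$ for a suitable bump $b\ge0$. This gives $\|\nabla^2\eta_\ell\|_{L^q}\le C\gamma$ for small $\ell$. So $\eta_\ell$ is an embedding if $\gamma$ is small. Let $\Omega$ be a smooth domain in the upper half-plane that contains a sufficiently large half-disc.

The integral in the constraint is the area of the fluid enclosed between the wall and $\eta_\ell([0,\ell]\times\{0\})$. The time-$s$ flow of a coupled test field changes this area by $O(s^2)$. A horizontal translation, and multiplication of $h$ by $1+O(s^2)$, restore the constraints. Hence $DE(\eta_\ell)\langle\xi\circ\eta_\ell\rangle=0$, and $(\eta_\ell,0)$ is a stationary weak solution with $\Lambda=0$.

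Let $\eta_\ell\wto\eta=(g,h)$ along a sequence $\ell\to0$. Since $\partial_1h_\ell(0)=0$, Morrey's inequality and the area constraint give $\|\nabla^2\eta_\ell\|_{L^q(Q\cap B_{2\ell})}\ge c\gamma$. Thus, along a subsequence,
\[
\mu:=\lim\|\nabla^2\eta_\ell\|_{L^q}^q-\|\nabla^2\eta\|_{L^q}^q>0 .
\]
Minimality gives $DE(\eta_\ell)\langle\psi(\eta_\ell-\eta)\rangle=0$ for $\psi\in C_c^\infty(Q)$. By monotonicity, $\nabla^2\eta_\ell\to\nabla^2\eta$ in $L^q_{\rm loc}(Q)$, and we may assume convergence a.e.

Since $\partial_1g(0)\ne0$, there are $\lambda_\ell\to1$ such that $(g,\lambda_\ell h_\ell)$ satisfies the constraints. Comparison with this map yields
\[
\int_Q|\nabla^2\eta_\ell|^q-|\nabla^2h_\ell|^q\le\int_Q\big(|\nabla^2g|^2+|\nabla^2h_\ell|^2\big)^{q/2}-|\nabla^2h_\ell|^q+o(1).
\]
By Vitali's theorem the right side tends to $\int_Q|\nabla^2\eta|^q-|\nabla^2h|^q$. So the nonnegative integrand on the left converges in $L^1$. It dominates $|\nabla^2g_\ell|^q$, and therefore $g_\ell\to g$ in $W^{2,q}$.

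Finally, take $\xi=(-y_1,y_2)$ near the solid, cut off through its stream function $y_1y_2$. The second-order part of $DE(\eta_\ell)\langle\xi\circ\eta_\ell\rangle=0$ is
\[
\int_Q|\nabla^2\eta_\ell|^q-2|\nabla^2\eta_\ell|^{q-2}|\nabla^2g_\ell|^2 .
\]
Passing to the limit gives $DE(\eta)\langle\xi\circ\eta\rangle=-\mu\ne0$.
\end{proof}

In both examples the energy concentrates already in the initial data. So they do not exclude solutions with $\Lambda=0$ for fixed data.

\begin{remark}
In contrast to the case without fluid \cite{CGK}, contact forces cannot be required to be repulsive. Take $e_2$ with $W=W_0+\det F$, where $W_0\ge0=W_0(I)$. Let $Q\subset\Omega$ share a piece of its boundary with the wall, and start from $\eta_0=\operatorname{id}$ at rest, with $f=0$. By \eqref{eq:mass}, every weak solution has $E(\eta(t))\ge|\eta(t,Q)|=|Q|=\mathsf E_0$. By \eqref{eq:energy} it stays at rest. Its Cauchy stress is $I$, so the wall pulls on the solid.
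\end{remark}

\section{Existence scheme}\label{sec:scheme}

Until Section \ref{sec:global} we fix $T<\infty$. We extend $v_0$ by zero to $\Omega$.

\subsection{The penalized problem}

Let $\varrho\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to $\dist(\cdot,\partial\Omega)$ near the wall. Define the repulsive potential $\Pi=\log J\ge0$, where
\[
J(\eta)=1+\int_{\partial Q}\int_{\partial Q}\frac{|x-x'|^{2d}}{|\eta(x)-\eta(x')|^{2d}}\,dS\,dS'+\int_{\partial Q}\varrho(\eta(x))^{-2d}\,dS .
\]
The contact-free deformations of finite energy form an open subset of $W^{2,q}$. On it, $\Pi$ is continuously differentiable with respect to the $C^1$ norm. If $K_\eta\ne\emptyset$, then $J(\eta)=\infty$, because $\eta$ is Lipschitz. By Fatou's lemma, the sets $\mathcal E_M\cap\{\Pi\le M'\}$ are therefore compact in $C^1$ and free of contact.

If $\zeta\in C^1(\overline\Omega;\R^d)$ is tangent to the wall, then $|\zeta\cdot\nabla\varrho|\le C\|\zeta\|_{C^1}\varrho$. So the derivative of each integrand of $J$ in the direction $\zeta\circ\eta$ is at most $C\|\zeta\|_{C^1}$ times that integrand. Consequently
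\begin{equation}\label{eq:barrier}
|D\Pi(\eta)\langle\phi\rangle|\le C\|\zeta\|_{C^1}\qquad\text{if }\phi=\zeta\circ\eta\text{ on }\partial Q,
\end{equation}
however close $\eta$ is to contact.

For $\kappa\in(0,1)$ and $v$ defined on all of $\Omega$, replace $\mathsf a$ by $\min(\mathsf a,1/\kappa)$ in $\mathcal A$ and $\mathcal D$, and set
\begin{align*}
\mathcal M^\kappa(\phi,\xi)&=\mathcal M(\phi,\xi)+\kappa\langle v,\xi\rangle_\Omega,\\
\mathcal A^\kappa(\phi,\xi)&=\mathcal A(\phi,\xi)+\kappa D\Pi(\eta)\langle\phi\rangle+\kappa\langle v,\xi\rangle_{W^{1,2}(\Omega)}\\
&\quad+\kappa^{-2}\langle\dv v,\dv\xi\rangle_{\Omega(t)}+\kappa^{-2}\langle j\cdot n,j(\phi,\xi)\cdot n\rangle_{\Gamma(t)}\\
&\quad+\tfrac{\rho_f}2\langle(j\cdot n)v,\xi\rangle_{\Gamma(t)}-\tfrac{\rho_f}2\langle(\dv v)v,\xi\rangle_{\Omega(t)},\\
\mathsf E^\kappa&=\mathsf E+\kappa\Pi(\eta)+\tfrac\kappa2\|v\|_\Omega^2,\\
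\mathcal D^\kappa&=\mathcal D+\kappa\|v\|_{W^{1,2}(\Omega)}^2+\kappa^{-2}\|\dv v\|_{\Omega(t)}^2+\kappa^{-2}\|j\cdot n\|_{\Gamma(t)}^2 .
\end{align*}
Define $\mathcal L^\kappa$ and $\mathsf E_0^\kappa$ accordingly.

\begin{proposition}\label{prop:pen}
Suppose that $K_{\eta_0}=\emptyset$. Then there are a contact-free motion $\eta$ with $\eta(0)=\eta_0$ and a field $v\in L^\infty L^2(\Omega)\cap L^2W^{1,2}(\Omega)$ such that $\mathcal L^\kappa(\phi,\xi)=0$ for all $\phi\in\mathcal Y\cap L^\infty W^{2,q}$ and $\xi\in\mathcal Y$ vanishing near $t=T$. Moreover,
\begin{equation}\label{eq:energyk}
\mathsf E^\kappa(t)+\int_0^t\mathcal D^\kappa\,ds\le\mathsf E_0^\kappa+\int_0^t\mathcal F(\partial_t\eta,v)\,ds\qquad\text{for a.e.\ }t .
\end{equation}
\end{proposition}

\begin{proof}
\emph{The Galerkin system.} Let $X_N$ be the space of polynomial vector fields of degree at most $N$. We seek $\eta_N(t)\in\eta_0+X_N$ and $v_N(t)\in X_N$ with
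\begin{equation}\label{eq:galerkin}
\frac d{dt}\mathcal M^\kappa(\phi,\xi)+\mathcal A^\kappa(\phi,\xi)=0\qquad\text{for all }\phi,\xi\in X_N .
\end{equation}
The initial values are $\eta_0$ and the $L^2$ projections of $\eta_*$ and $v_0$. The fluid mass matrix has the weight $\rho_f\chi_{\Omega_\eta}+\kappa$, so it is positive definite. It is $C^1$ in $\eta$, because $\int_{\Omega_\eta}g=\int_\Omega g-\int_Qg(\eta)\det\nabla\eta$. We take the position and the two momenta as unknowns. Carath\'eodory's theorem then gives a local solution in the open set of contact-free deformations.

\emph{Energy estimate.} We drop the index $N$ and insert $(\phi,\xi)=(\partial_t\eta(t),v(t))$ in \eqref{eq:galerkin}. The boundary moves with normal velocity $(v-j)\cdot n$. By the transport theorem, the first term of \eqref{eq:galerkin} equals
\[
\frac12\frac d{dt}\big[\mathcal M^\kappa(\partial_t\eta,v)\big]+\frac{\rho_f}2\int_{\Gamma(t)}|v|^2(v-j)\cdot n\,dS .
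\]
The convective term equals
\[
-\frac{\rho_f}2\int_{\Gamma(t)}|v|^2v\cdot n\,dS+\frac{\rho_f}2\int_{\Omega(t)}|v|^2\dv v\,dy .
\]
These cubic terms cancel against the last two terms of $\mathcal A^\kappa$. Hence \eqref{eq:energyk} holds with equality. We also have
\begin{equation}\label{eq:force}
|\mathcal F(\partial_t\eta,v)|\le C\|f(t)\|_{L^\infty}(\mathsf E-\inf E)^{1/2},
\end{equation}
with $C$ independent of the energy. Gronwall's lemma bounds $\mathsf E^\kappa$ and $\int\mathcal D^\kappa$. So the solution stays in a compact set of contact-free states and exists on $[0,T]$.

\emph{Compactness of the velocities.} By \eqref{eq:galerkin}, $\mathcal M^\kappa(\phi,\xi)$ is bounded in $BV(0,T)$ as $N\to\infty$, for fixed polynomials $\phi,\xi$. With (R.2), Lemma \ref{lem:solid} applies. By Helly's theorem we may also assume that $(\rho_f\chi_{\Omega_N(t)}+\kappa)v_N(t)$ converges weakly in $L^2(\Omega)$ for every $t$. The weights converge a.e.\ and are bounded above and below, so $v_N(t)$ converges weakly as well. Lemma \ref{lem:tame}, with $d_N=\|v_N\|^2_{W^{1,2}}$, gives $v_N\to v$ in $L^2L^2$. By interpolation with the $L^2W^{1,2}$ bounds, the traces of $v_N$ on $\partial\Omega$, and of $v_N\circ\eta_N$ and $\partial_t\eta_N$ on $\partial Q$, converge strongly in $L^2L^2$.

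\emph{Compactness of the deformation.} Let $w$ be a polynomial in $(t,x)$ and $\vartheta\in C_c^\infty(0,T)$. For large $N$ we may test with $\phi=\vartheta(\eta_N-\eta_0-w)$ and $\xi=0$. All terms other than $DE$ are bounded by $C_\kappa(\|\phi\|_{L^2C^1}+\|\partial_t\phi\|_{L^2L^2})$. Therefore
\[
\limsup_{N\to\infty}\Big|\int_0^T\vartheta\,DE(\eta_N)\langle\eta_N-\eta\rangle\,dt\Big|\le C_{\kappa,\vartheta}\|\eta-\eta_0-w\|_{L^2W^{2,q}\cap W^{1,2}L^2}.
\]
The right side can be made arbitrarily small. By Lemma \ref{lem:solid}(iii), a subsequence satisfies $\eta_N(t)\to\eta(t)$ in $W^{2,q}$ for a.e.\ $t$.

\emph{The limit $N\to\infty$.} We pull the interface integrals back to $\partial Q$. Every term of $\mathcal L^\kappa(\phi,\xi)$ now converges if $\phi$ and $\xi$ are smooth in time and polynomial in space. Inequality \eqref{eq:energyk} follows by lower semicontinuity. The limit form $\mathcal A^\kappa$ belongs to $L^1((0,T);(W^{2,q}\times W^{1,q})^*)$, since $\|v\otimes v\|_{L^{q'}}\le\|v\|_{L^2}\|v\|_{L^r}$. By density and mollification, the equation extends to the stated test functions.
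\end{proof}

\subsection{\texorpdfstring{Passing to the limit $\kappa\to0$}{Passing to the limit in the penalization}}

Now let $\eta_0$ be as in Theorem \ref{thm:main}. Let $\Psi_s$ be the flow of a smooth field that points strictly into $Q$ on $\partial Q$. Then $\eta_0^k=\eta_0\circ\Psi_{1/k}$ is free of contact and tends to $\eta_0$ in $W^{2,q}$. Choose $\kappa_k\to0$ so that $\kappa_k\Pi(\eta_0^k)\to0$. Let $(\eta_k,v_k)$ be the corresponding solutions from Proposition \ref{prop:pen}, and put $u_k=\chi_{\Omega_k(t)}v_k$. An index $k$ marks quantities formed with these solutions.

\subsubsection{Estimates}
The initial energies converge to $\mathsf E_0$. By \eqref{eq:energyk} and \eqref{eq:force}, the energies and the integrals of $d_k:=\mathcal D_k^{\kappa_k}$ are bounded, for large $k$, by a constant $M$. It depends only on upper bounds for $\mathsf E_0$ and $\|f\|_{L^1L^\infty}$. Pairs $(\phi,0)$ with $\phi\in C_c^\infty(Q)$ see neither the penalties nor $\Pi$. So Lemma \ref{lem:solid} applies, and we obtain a limit motion $\eta$.

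Consider test pairs $(\phi_k,\xi_k)$ with the following properties:
\begin{itemize}
\item $\xi_k$ is bounded in $\mathcal Y$, and $\dv\xi_k=0$ in $\Omega_k(t)$;
\item $j_k(\phi_k,\xi_k)$ is tangential, and vanishes where $\mathsf a=\infty$;
\item $\phi_k=\zeta_k\circ\eta_k$ on $\partial Q$, with $\zeta_k$ bounded in $L^\infty C^1$ and tangent to the wall.
\end{itemize}
For such pairs the unpenalized equation holds asymptotically:
\begin{equation}\label{eq:asymp}
\mathcal L_k(\phi_k,\xi_k)\to0 .
\end{equation}
Indeed, the terms with $\kappa_k^{-2}$ vanish, and the term with $\Pi$ is $O(\kappa_k)$ by \eqref{eq:barrier}. The $L^2L^2$ norms of $\dv v_k$ on $\Omega_k(t)$ and of $j_k\cdot n$ are $O(\kappa_k)$. The norm of $v_k$ in $L^2W^{1,2}(\Omega)$ is $O(\kappa_k^{-1/2})$. By the trace theorems on $\Omega$ and $Q$, so is its $L^2L^2$ norm on $\Gamma_k(t)$. Hence all the remaining added terms are $O(\kappa_k^{1/2})$.

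\subsubsection{Compactness of the fluid velocity}

\begin{lemma}\label{lem:fluid}
For a subsequence, $u_k\to u=\chi_{\Omega(t)}v$ in $L^1((0,T)\times\Omega)$. The pair $(\eta,v)$ satisfies the kinematic conditions and the energy inequality. For every compact set $Z\subset([0,T]\times\overline\Omega)\setminus K$,
\begin{equation}\label{eq:strong}
\chi_Zu_k\to\chi_Zu\ \text{ in }L^2L^2,\qquad\chi_Z\,u_k\otimes u_k\to\chi_Z\,u\otimes u\ \text{ in }L^1L^{q'} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(\Omega;\R^d)$ be divergence-free. Consider a compact time interval on which $\supp\zeta\subset\Omega(t)$. Testing with $(0,\vartheta(t)\zeta)$ bounds $\langle u_k,\zeta\rangle_\Omega$ in $BV$ on that interval, for large $k$. For each finite union of rational balls in $\Omega$, choose a countable $L^2$-dense set among the fields $\zeta$ supported in it. Helly's theorem and a diagonal argument give a subsequence such that, for a.e.\ $t$,
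\begin{equation}\label{eq:moments}
\lim_k\langle u_k(t),\zeta\rangle_\Omega\quad\text{exists for all divergence-free }\zeta\in C_c^\infty(\Omega(t);\R^d).
\end{equation}

Fix such a $t$ at which also $\partial_t\eta_k(t)\to\partial_t\eta(t)$ in $L^2$ and the energy bounds hold. Take a subsequence that is tame at $t$ and along which $u_k(t)\wto z$ in $L^2(\Omega)$. Then $z$ vanishes outside $\Omega(t)$ and belongs to $V_{\eta(t)}$. By the interior Korn inequality the convergence is strong in $L^2_{\rm loc}(\Omega(t))$, and hence in $L^1(\Omega)$.

By (C.2), the traces of $v_k(t)\circ\eta_k(t)$ converge in $L^2$ in every chart. The same holds for $v_k(t)$ locally on the wetted wall, and for $\partial_t\eta_k(t)$ on $\partial Q$. Since $d_k(t)$ is bounded, we get $j(\partial_t\eta,z)\cdot n=0$ on $\Gamma(t)$, and $j(\partial_t\eta,z)=0$ where $\mathsf a=\infty$. By lower semicontinuity and Lemma \ref{lem:solid}(ii), the dissipation formed with $z$ is at most the lower limit of $d_k(t)$ along the subsequence.

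By \eqref{eq:moments}, the difference of two such limits satisfies the hypotheses of Lemma \ref{lem:unique}. Thus $z$ does not depend on the subsequence, and we call it $u(t)$. Lemma \ref{lem:tame} and the $L^\infty L^2$ bound give $u_k\to u$ in $L^1L^1$. We have also shown that $\mathcal D(t)\le\liminf d_k(t)$ for a.e.\ $t$. Now \eqref{eq:energy} follows from \eqref{eq:energyk} and Fatou's lemma. Equation \eqref{eq:mass} is the limit of the time integral of
\[
\frac d{dt}\int_{\Omega_k(t)}g\,dy=\int_{\Omega_k(t)}(v_k\cdot\nabla g+g\dv v_k)\,dy-\int_{\Gamma_k(t)}g\,j_k\cdot n\,dS .
\]

Finally, a finite covering, (C.2) and Sobolev's embedding bound $\chi_Zu_k$ in $L^2L^r$. Together with the $L^\infty L^2$ bound, this gives a bound in $L^s((0,T)\times\Omega)$ for some $s>2$. This proves the first convergence in \eqref{eq:strong}. The second follows because $\frac1{q'}=\frac12+\frac1r$.
\end{proof}

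The bounds also give $\chi_{\Omega_k(t)}\varepsilon v_k\wto\chi_{\Omega(t)}\varepsilon v$ in $L^2L^2$. In every chart, $v_k\circ\eta_k\wto v\circ\eta$ in $L^2(I;W^{1,2}(B^+))$, and similarly near the wetted wall.

\subsubsection{Fluid-only equation}\label{sec:fluidlimit}
Let $\xi$ be a fluid-only test function, and take $\xi_k$ from Proposition \ref{prop:fluidonly}. Then \eqref{eq:asymp} applies to $(0,\xi_k)$. We have $\partial_t\xi_k\wto\partial_t\xi$ in $L^2L^2$ and $\nabla\xi_k\overset*\wto\nabla\xi$ in $L^\infty L^q$. So the inertial and convective terms converge by \eqref{eq:strong}. The viscous term converges because $\xi_k\to\xi$ in $L^2W^{1,2}$. The friction, force and initial terms converge because $\xi_k\to\xi$ uniformly. Hence $\mathcal L(0,\xi)=0$.

\subsubsection{Compactness of the second gradient}
We use a localized Minty argument, as in \cite{BKS}, and carry it up to the wetted boundary. Let $K^Q=\{(t,x)\in[0,T]\times\overline Q:\eta(t,x)\in K(t)\}$.

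\begin{lemma}\label{lem:second}
For a subsequence, $\eta_k(t)\to\eta(t)$ in $W^{2,q}$ for a.e.\ $t$ with $K(t)=\emptyset$. Under \textup{(L)}, $\nabla^2\eta_k\to\nabla^2\eta$ in $L^q$ on every compact subset of $((0,T)\times\overline Q)\setminus K^Q$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:minty}
\int_0^TDE(\eta_k)\langle\psi(\eta_k-\eta)\rangle\,dt\to0\qquad\text{for all }\psi\in C_c^\infty\big(((0,T)\times\overline Q)\setminus K^Q\big).
\end{equation}
By a partition of unity, we may assume that $\psi$ is supported in $(0,T)\times Q$ or in a chart. In the first case we apply \eqref{eq:asymp} to $(\psi(\eta_k-\eta),0)$. In the second we apply it to the pair from Proposition \ref{prop:minty}, with $\zeta_k=\phi_k\circ(\eta_k|_B)^{-1}$.

These pairs have no jump, so there is no friction term. The fluid terms tend to zero as in Section \ref{sec:fluidlimit}. The solid inertia tends to zero because $\partial_t\eta_k$ converges strongly and $\partial_t\phi_k\wto0$ in $L^2L^2$. The terms with $D_2R$ and $f$ tend to zero, and so does $c_kDE(\eta_k)\langle\varphi\rangle$. This proves \eqref{eq:minty}.

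The first assertion follows from Lemma \ref{lem:solid}(iii), by taking $\psi=\vartheta(t)$ supported in the open set of contact-free times. Under (L), write $(F_k,G_k)=(\nabla\eta_k,\nabla^2\eta_k)$. We know that $\eta_k\to\eta$ in $L^\infty C^1$ and that $D_Ge(F_k,G)\to D_Ge(F,G)$ in $L^{q'}$. So for $\psi\ge0$, \eqref{eq:minty} gives
\[
c\int_0^T\!\!\int_Q\psi|G_k-G|^q\le\int_0^T\!\!\int_Q\psi\,\big(D_Ge(F_k,G_k)-D_Ge(F_k,G)\big):(G_k-G)\to0 .\qedhere
\]
\end{proof}

\subsubsection{Coupled equation}

\begin{proposition}\label{prop:finite}
The pair $(\eta,v)$ is a weak solution on $[0,T]$. Under \textup{(L)}, its contact term is given by measures $\mathfrak R_t$ supported in $K(t)$, with $|\mathfrak R_t|(\overline\Omega)\le C_M\Delta(t)$ for a.e.\ $t$. If moreover \textup{(I)} holds and $a>0$, then \eqref{eq:coupled} holds with $\Lambda=0$.
\end{proposition}

\begin{proof}
\emph{General energies.} The functionals
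\[
S_k(t)\langle\xi\rangle=DE(\eta_k)\langle\xi\circ\eta_k\rangle-\rho_f\langle u_k\otimes u_k,\nabla\xi\rangle_\Omega
\]
are bounded in $L^\infty((0,T);W^{2,q}(\Omega)^*)$. Write the weak$^*$ limit of a subsequence as $S+\Lambda$, where $S$ is formed with $(\eta,u)$. By Lemma \ref{lem:second}, (E.4) and \eqref{eq:strong}, $\Lambda$ vanishes at almost all contact-free times.

Let $\xi$ be a coupled test function that is divergence-free near $\mathcal N$. For large $k$ it is divergence-free in $\Omega_k(t)$ for all $t$. So \eqref{eq:asymp} applies to $(\xi\circ\eta_k,\xi)$. The only possible friction term is on the wall, for $0<a_0<\infty$. In that case $v_k$ is bounded in $L^2((0,T)\times\partial\Omega)$, its weak limit equals $v$ off $K$, and $\xi=0$ a.e.\ on the rest of the wall. So this term converges. All other terms outside $S_k$ converge by Lemmas \ref{lem:solid} and \ref{lem:fluid}. We obtain \eqref{eq:coupled}, and Proposition \ref{prop:coupled} extends it to all coupled test functions.

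\emph{Local energies.} Define the matrix $\Sigma(F,G)$ by $\Sigma:A=D_Fe:AF+D_Ge:AG$. The chain rule gives
\[
DE(\eta_k)\langle\xi\circ\eta_k\rangle=\int_Q\Sigma(F_k,G_k):\nabla\xi(\eta_k)+D_Ge(F_k,G_k):\nabla^2\xi(\eta_k)[F_k,F_k]\,dx .
\]
By Lemma \ref{lem:second}, $G_k\to G$ in measure. Hence $D_Ge(F_k,G_k)\wto D_Ge(F,G)$ in $L^{q'}$, and the second summand does not contribute to $\Lambda$. Consider the following measures on $\overline\Omega$, where $\#$ denotes the push-forward:
\[
\mathsf s_k=(\eta_k)_\#\big(\Sigma(F_k,G_k)\,dx\big)-\rho_fu_k\otimes u_k\,dy,\qquad
\mathsf m_k=(\eta_k)_\#\big(e(F_k,G_k)\,dx\big)+\tfrac{\rho_f}2|u_k|^2dy .
\]
Their masses are bounded uniformly in time. Write the weak$^*$ limits of a subsequence, in the dual of $L^1((0,T);C(\overline\Omega))$, as $\mathsf s+\mathfrak R$ and $\mathsf m+\mu$. Here $\mathsf s$ and $\mathsf m$ are formed with $(\eta,u)$. Then $\Lambda(t)\langle\xi\rangle=\int\nabla\xi:d\mathfrak R_t$. By Lemma \ref{lem:second} and \eqref{eq:strong}, $\mathfrak R$ and $\mu$ are supported in $K$.

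Condition (L) implies $e\ge c|G|^q-C$ and $|\Sigma|\le C(1+|G|^q)$. Therefore $|\mathsf s_k|\le C_M\mathsf m_k+C\,dy$. We pass to the limit and restrict to the null set $K$. Since $\mathsf s$ and $\mathsf m$ are absolutely continuous, this gives $|\mathfrak R|\le C_M\mu$.

On the other hand, $\mathsf E_k^{\kappa_k}\ge\mathsf m_k(\overline\Omega)+\frac{\rho_s}2\|\partial_t\eta_k\|_Q^2$. Integrating \eqref{eq:energyk} against nonnegative functions of time and passing to the limit, we find $\mu_t(\overline\Omega)\le\Delta(t)$ for a.e.\ $t$.

\emph{Invariant energies.} Let $A$ be trace-free. Differentiating (I) along $\exp(sA)$ gives $\Sigma:A=DW(F):AF$. So the trace-free part of the elastic contribution to $\mathsf s_k$ has a uniformly bounded density, and its limit does not charge $K$.

If $a>0$, the friction term and the trace theorem on $Q$ bound $\int_0^T\|v_k\|^2_{\eta_k(t,\partial Q)}dt$. Lemma \ref{lem:layer}(ii) then yields
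\[
\int_0^T\int_{\{\dist(y,\eta_k(t,Q))<\delta\}}|u_k|^2\,dy\,dt\le C\delta .
\]
For large $k$ the region of integration contains a fixed neighborhood of $K$. So the limit of $u_k\otimes u_k$ does not charge $K$ either. Hence $\mathfrak R$ is a scalar measure times the identity matrix. Coupled test functions have $\dv\xi=0$ on $K$, so the contact term drops out of \eqref{eq:coupled}.
\end{proof}

\subsection{The global solution}\label{sec:global}

We restart the evolution whenever too much energy has been lost. This device is borrowed from the theory of dissipative solutions of the Euler equations, see \cite{BFH,F21}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given a weak solution, call $t_1>0$ \emph{good} if \eqref{eq:energy} holds at $t_1$ and $t_1$ is a Lebesgue point of $(\partial_t\eta,u)$ in $L^2(Q)\times L^2(\Omega)$. Almost every time is good. Proposition \ref{prop:finite} provides a new solution starting from $(\eta,\partial_t\eta,v)(t_1)$.

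The concatenation at $t_1$ is again a weak solution. To see this, multiply a test function by a cutoff in time that decreases from $1$ to $0$ within $(t_1-h,t_1)$. The product is a test function for the first solution. As $h\to0$, we obtain the equation on $(0,t_1)$ with the additional term $\mathcal M(\phi,\xi)(t_1)$. This cancels the initial term of the second solution. Equation \eqref{eq:mass} is additive, and for $t>t_1$ the energy gap is $\Delta(t_1)$ plus the gap of the second solution. Restarting at good times at least one unit apart proves (i) and (iii).

For (ii), note that \eqref{eq:energy} and \eqref{eq:force} bound $\mathsf E$ and $\Delta$ on $[0,m+3]$, uniformly over all concatenations. Let $C_m$ bound these quantities and also the constant $C_M$ of Proposition \ref{prop:finite} for solutions restarted in $[m,m+1)$ and run for two time units. Fix numbers $\delta_m>0$ and put $t_0=0$.

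Given $t_i\in[m,m+1)$, solve on $[t_i,t_i+2]$, and let $\Delta_i$ be the energy gap of this solution. If $\Delta_i\le\delta_m$ a.e., choose any good time $t_{i+1}\in(t_i+1,t_i+2)$. Otherwise choose a good time $t_{i+1}$ with
\[
\Delta_i(t_{i+1})>\delta_m\qquad\text{and}\qquad|\{t\in(t_i,t_{i+1}):\Delta_i(t)>\delta_m\}|\le\delta_m^2 .
\]
Since the gaps add up, the second case occurs at most $C_m/\delta_m$ times with $t_i\in[m,m+1)$. Hence $t_i\to\infty$, and the concatenation is a global weak solution. On $(t_i,t_{i+1})$ it satisfies $|\mathfrak R_t|(\overline\Omega)\le C_m\Delta_i(t)\le C_m\Delta(t)$. Moreover,
\[
\sum_{t_i\in[m,m+1)}\int_{t_i}^{t_{i+1}}|\mathfrak R_t|(\overline\Omega)\,dt\le C_m\Big(3\delta_m+\frac{C_m}{\delta_m}\,\delta_m^2\,C_m\Big)=(3C_m+C_m^3)\delta_m .
\]
It remains to choose $\delta_m$ so that the right side is at most $2^{-m-1}\delta$.
\end{proof}

\end{document}
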